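\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Non-abelian convexity by nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a proper moment map on a connected
symplectic orbifold has connected fibers, and that its image meets a
Weyl chamber in a convex, rational, locally polyhedral set.

The proof has two steps. A Hessian computation shows that preimages of
balls are connected. It follows that the map sending a point of the
chamber to the nearest point of the image is piecewise an orthogonal
projection, so its fixed point set is convex and locally polyhedral.
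The abelian convexity theorem is not assumed, and no symplectic normal
form, cross-section, cut or Morse stratification is used.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is Kirwan's convexity theorem \cite{Ki2}, in
the generality given to it by Lerman, Meinrenken, Tolman and Woodward
\cite{LMTW}. A finite intersection of closed half-spaces is called
{\bf polyhedral}, and a {\bf polytope} if it is also bounded. A set is
{\bf locally polyhedral} if it coincides with a polyhedral set near each
of its points. In the dual of the Lie algebra of a torus, such a set is
{\bf rational} if the half-spaces can be chosen with normal vectors in
the integral lattice.

\begin{theorem}\label{main}
Suppose that a compact Lie group $G$ acts on a connected symplectic
orbifold $(M,\omega)$ with a proper equivariant moment map
$\Phi:M\to\fg^*$, and let $\ft^*_+\subset\fg^*$ be a closed Weyl chamber.
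\begin{enumerate}
\item The {\bf moment set} $\Delta=\Phi(M)\cap\ft^*_+$ is convex,
rational and locally polyhedral. For compact $M$ it is a rational
polytope.
\item The fibers of $\Phi$ are connected.
\end{enumerate}
\end{theorem}

After Kostant's work on coadjoint orbits \cite{Ko}, the case of a torus
acting on a compact manifold was settled by Atiyah \cite{A} and by
Guillemin and Sternberg \cite{GS}. The proofs of the non-abelian theorem
known to us each rest on a substantial earlier result. Kirwan's uses her
Morse theory for the degenerate function $|\Phi|^2$ \cite{Ki1}, together
with the theorem of \cite{GS} that $\Delta$ is a finite union of
polytopes. The proofs in \cite{CDM} and \cite{HNP} use the local normal
form of the moment map and a local-to-global principle, of which
\cite{BK} gives an elementary account. Sjamaar \cite{Sj} combines the
normal form with convexity theorems for algebraic varieties. The proof in
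\cite{LMTW} constructs a principal cross-section and compactifies it by
symplectic cuts, in order to apply the abelian theorem for compact
orbifolds \cite{LT}.

The proof below needs none of these results. Beyond calculus, point-set
topology and the basic structure of compact Lie groups, it uses only the
fact that a Killing field is linear in geodesic coordinates centered at
one of its zeros. It is the same for tori and non-abelian groups, for
manifolds and orbifolds, and for compact and non-compact $M$. The first
step is the following statement, which for balls of radius zero is the
second half of Theorem~\ref{main}. (The empty set counts as connected.)

\begin{theorem}\label{balls}
In the situation of Theorem~\ref{main}, give $\fg^*$ an invariant inner
product. Then the preimage under $\Phi$ of every closed ball is connected.
\end{theorem}

To prove it we take $\lambda$ in the \emph{interior} of the chamber and
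check that a critical point of $|\Phi-\lambda|^2$ either is a local
minimum or has index at least two. In the second step we deduce that
$\Phi(M)$ has a unique point $p(\lambda)$ nearest to $\lambda$, and that
$p$ is piecewise an orthogonal projection. Hence $p$ does not increase
distances. It extends to the closed chamber, and $\Delta$ is its fixed
point set.

The closest earlier work is Kirwan's \cite{Ki1,Ki2}. The plan of deriving
convexity from the connectedness of the minimum set of a norm-square is
hers. So are the description of its critical points and the evenness of
their indices, whose use for connectedness goes back to \cite{A}. Our
function is the restriction to $M\times\{\lambda\}$ of her norm-square on
the product of $M$ with a coadjoint orbit. Heinzner and Sch\"utzdeller
\cite{HS} use nearest points and an arrangement of hyperplanes, in a
K\"ahler setting, to write the moment set as a finite union of polytopes.
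Mare \cite{Ma} and Si \cite{Si} apply Kirwan's Morse theory to squared
distance functions to prove that other maps have connected fibers.
Lemma~\ref{pass} is an elementary relative of the results of Hofer
\cite{Ho} and of Pucci and Serrin \cite{PS} on degenerate mountain passes,
and the link between convexity and non-expanding nearest point maps is
classical \cite{Ph}. What we have not found in the literature are the two
shortcuts. The pointwise Lemma~\ref{dichotomy} makes the Morse
stratification unnecessary, and Theorem~\ref{nearest} yields convexity,
polyhedrality and rationality together. The further result of
\cite{Sj,LMTW} on local moment cones is not used or reproved here.

\section{Background}

This section fixes notation and records some standard facts, in a form
that applies directly to orbifolds.

\subsection{Conventions}

Replacing $G$ by its identity component changes neither $\Phi$ nor
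$\Delta$, so we take $G$ connected. Let $T$ be a maximal torus and
$\ell\subset\ft$ its integral lattice. We identify $\fg^*$ with $\fg$ by
an invariant inner product. The chamber becomes a cone
$\ft_+\subset\ft$, which is rational because it is cut out by coroots. An
interior point $\lambda$ of $\ft_+$ is {\bf regular}: if $\eta\in\fg$ and
$[\eta,\lambda]=0$, then $\eta\in\ft$.

The orbifold $M$ is a Hausdorff space covered by {\bf uniformizing charts}
$\tilde U\to\tilde U/\Gamma\subset M$, with $\tilde U\subset\R^n$ open and
$\Gamma$ finite. The chart maps are continuous and open, so $M$ is locally
path connected. Derivatives are always computed in a chart, and an object
on $M$ and its lift to the chart are denoted by the same letter. The
{\bf index} of a critical point is the number of negative eigenvalues of
the Hessian, which is allowed to be degenerate.

Each $\xi\in\fg$ generates a vector field $\xi_M$. Put
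$\Phi^\xi=\langle\Phi,\xi\rangle$. The defining property of $\Phi$ and its
equivariance give
\begin{align}
d\Phi^\xi(v)&=\omega(v,\xi_M),\label{moment}\\
d\Phi(\xi_M)&=[\xi,\Phi].\label{equiv}
\end{align}
Since $\Phi$ is proper, $\Phi(M)$ is closed.

\subsection{Geodesic coordinates}

Choose a $G$-invariant Riemannian metric on $M$ by averaging. Given
$m\in M$, lift it to a chart and take geodesic coordinates centered at the
lift. They identify a neighborhood of the lift with a ball about $0$ in a
Euclidean space $V$. If $\xi_M(m)=0$, the flow of $\xi_M$ consists of
isometries fixing $0$. Hence
$$\xi_M(x)=A_\xi x$$
for a skew-symmetric operator $A_\xi$ on $V$. For such $\xi$ we have
\begin{align}
A_\xi\,\eta_M(0)&=0 &&\text{if } [\xi,\eta]=0,\label{commute}\\
\Phi^\xi(x)&=\Phi^\xi(0) &&\text{if } A_\xi x=0.\label{constant}
\end{align}
Indeed, (\ref{commute}) is the equation $[\xi_M,\eta_M]=0$ evaluated at
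the origin, and (\ref{constant}) follows from (\ref{moment}) because
$\xi_M$ vanishes on the segment from $0$ to $x$. We do not need $\omega$
to be constant in these coordinates.

\subsection{Isotropy algebras of the torus}

Let $\ft_m=\{\xi\in\ft\mid\xi_M(m)=0\}$. As the chart maps have finite
fibers, this is the Lie algebra of the stabilizer of $m$ in $T$. The
stabilizer is a closed subgroup, so $\ft_m$ is spanned by vectors of
$\ell$. Therefore
$$
E_m=\{\mu\in\ft\mid\langle\mu,\xi\rangle=\Phi^\xi(m)
\text{ for all }\xi\in\ft_m\}
$$
is a rational affine subspace of $\ft$, with normal space $\ft_m$.

\begin{lemma}\label{finite}
Only finitely many subspaces $E_m$ occur as $m$ ranges over a compact
subset of $M$.
\end{lemma}

\begin{proof}
It suffices to prove this near a given point $m$, in geodesic coordinates.
Let $O=\{\eta_M(0)\mid\eta\in\ft\}$. For $\xi\in\ft_m$ the skew operator
$A_\xi$ kills $O$ by (\ref{commute}), so its image is orthogonal to $O$.
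Projecting $\xi_M(x)$ orthogonally to $O$ thus defines a linear map
$\ft/\ft_m\to O$. This map is injective for $x=0$, hence for all small
$x$. For these $x$ we get
$$\ft_x=\{\xi\in\ft_m\mid A_\xi x=0\}.$$
The operators $A_\xi$, $\xi\in\ft_m$, commute and can be diagonalized
simultaneously over $\mathbb{C}$, and $\ft_x$ is the common kernel of the
weights that occur in $x$. This leaves finitely many possibilities for
$\ft_x$. By (\ref{constant}), $\ft_x$ determines $E_x$.
\end{proof}

\section{Preimages of balls}

In this section we prove Theorem~\ref{balls} by studying the functions
$$f_\lambda=\tfrac12|\Phi-\lambda|^2,\qquad\lambda\in\ft.$$
They are $T$-invariant, and their sublevel sets are compact.

\subsection{The critical points}

\begin{lemma}\label{dichotomy}
Let $\lambda$ be an interior point of $\ft_+$ and $m$ a critical point of
$f=f_\lambda$. Then
\begin{enumerate}
\item $\Phi(m)-\lambda\in\ft_m$, and
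\item either $m$ is a local minimum of $f$, or its index is at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $\mu=\Phi(m)$ and $\beta=\mu-\lambda$. Expanding the square gives
\begin{equation}\label{expand}
f-f(m)=\big(\Phi^\beta-\Phi^\beta(m)\big)+\tfrac12|\Phi-\mu|^2 .
\end{equation}
So $m$ is critical for $\Phi^\beta$, and $\beta_M(m)=0$ by (\ref{moment}).
By (\ref{equiv}), $0=[\beta,\mu]=[\beta,\lambda]$. Since $\lambda$ is
regular, $\beta\in\ft$.

\smallskip
2. Take geodesic coordinates at $m$ and put $A=A_\beta$. From now on
$\omega$ and $d\Phi$ denote their values at the origin. By (\ref{expand})
and (\ref{moment}), the Hessian of $f$ there is
\begin{equation}\label{hessian}
H(v,w)=\omega(w,Av)+\langle d\Phi(v),d\Phi(w)\rangle .
\end{equation}
As $\beta\in\ft$, the function $f$ is invariant under the rotations
$e^{tA}$. Hence $H$, viewed as a symmetric operator, commutes with $A$.

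Suppose that $H$ has an eigenvector $v$ with negative eigenvalue. Then
$Av\ne0$ by (\ref{hessian}). So $Av$ is an eigenvector with the same
eigenvalue, orthogonal to $v$, and the index is at least two.

Suppose instead that $H$ is positive semidefinite. We claim that
\begin{equation}\label{kernel}
\ker H\subset\ker A.
\end{equation}
Let $v\in\ker H$ and $\eta=d\Phi(v)\in\fg$. By (\ref{moment}) and
(\ref{hessian}) we have $H(v,w)=\omega(w,Av+\eta_M(0))$ for all $w$, so
$$Av+\eta_M(0)=0 .$$
Apply $d\Phi$ to this equation. Equation (\ref{equiv}) gives
$d\Phi(\eta_M(0))=[\eta,\mu]$, and its derivative at the origin for
$\xi=\beta$ gives $d\Phi(Av)=[\beta,\eta]$. Thus
$$0=[\beta,\eta]+[\eta,\mu]=[\eta,\lambda],$$
and $\eta\in\ft$ by regularity. Now (\ref{commute}) yields
$A^2v=-A\,\eta_M(0)=0$. Since $A$ is skew, $Av=0$, which proves
(\ref{kernel}).

Write $V=V_0\oplus V_1$ with $V_0=\ker A$ and $V_1=V_0^\perp$. By
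(\ref{kernel}), $H$ is positive definite on $V_1$. So there are balls
$B_i\subset V_i$ about $0$ such that, for each $x\in B_0$, the function
$y\mapsto f(x+y)$ is convex on $B_1$. Its gradient at $y=0$ is a vector of
$V_1$ fixed by all $e^{tA}$, and is therefore zero. Consequently
$$f(x+y)\ge f(x)\ge f(0)\qquad(x\in B_0,\ y\in B_1),$$
where the second inequality comes from (\ref{expand}) and
(\ref{constant}). Thus $m$ is a local minimum.
\end{proof}

\subsection{The sublevel sets}

We will twice use the fact that, in a Hausdorff space, a nested family of
compact connected sets has connected intersection.

\begin{proof}[Proof of Theorem~\ref{balls}]
If the center $\lambda$ of the ball is an interior point of $\ft_+$, the
preimage is a sublevel set of $f_\lambda$. It is connected by
Lemma~\ref{dichotomy} and Lemma~\ref{pass} below.

Now consider any closed ball $B$, with center $\mu$ and radius $r\ge0$. By
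equivariance we may assume $\mu\in\ft_+$. Fix an interior point $\rho$ of
$\ft_+$. The closed balls with center $\mu+\epsilon\rho$ and radius
$r+\epsilon|\rho|$ decrease to $B$ as $\epsilon\downarrow0$. Their
preimages are compact and connected, hence so is $\Phi^{-1}(B)$.
\end{proof}

It remains to supply the lemma, which involves no symplectic geometry.

\begin{lemma}\label{pass}
Let $f$ be a smooth function on a connected orbifold $M$, with compact
sublevel sets $M_a=\{f\le a\}$. Suppose that every critical point either
is a local minimum or has index at least two. Then every $M_a$ is
connected.
\end{lemma}

\begin{proof}
Let $Z$ be the set of local minima. By hypothesis it is the set where $df$
vanishes and the Hessian is positive semidefinite, so it is closed.

\smallskip
A. \emph{If $m\notin Z$ and $f(m)=c$, then $m$ has a neighborhood $U$ such
that $U\cap\{f<c\}$ is connected.} Since the chart maps are continuous and
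open, we may assume that $m$ is the origin of $\R^n$. If $df\neq0$ at $m$,
use $f$ as a coordinate. Otherwise split $\R^n=\R^2\times\R^{n-2}$ so that
the Hessian is negative definite on the first factor. Choose a product
$U=D\times B$ of closed balls about the origin such that $f(\cdot,z)$ is
strictly concave on $D$ for all $z\in B$. Then $f<c$ on
$\partial D\times\{0\}$, and after shrinking $B$ we have $f<c$ on the
connected set $\partial D\times B$. From any point $u\in D$, the concave
function $f(\cdot,z)$ is non-increasing along some ray, namely any ray on
which its initial derivative is not positive. So every point $(u,z)$ of
$U\cap\{f<c\}$ is joined within that set to $\partial D\times B$.

\smallskip
B. Let $x,y\in M_a$. Let $c$ be the infimum of those $b\ge a$ for which
$x$ and $y$ lie in one component $K_b$ of $M_b$. It is finite because $M$
is path connected. The set $K=\bigcap_{b>c}K_b\subset M_c$ is connected
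and contains $x$ and $y$, so it is enough to show that $c=a$.

Suppose that $c>a$. The set $K\cap Z\cap f^{-1}(c)$ is closed in $K$. It
is also open in $K$: if $f\ge c$ on an open set, then every point of $K$
in that set is a local minimum with value $c$. It does not contain $x$, so
it is empty. Hence $K$ lies in the closure of $\{f<c\}$.

Let $W$ be the component of $\{f<c\}$ containing $x$, and $W'$ the union
of the other components. Both are open. We have $y\in W'$, since a path
from $x$ to $y$ in $W$ would lie in some $M_b$ with $a\le b<c$. The
connected set $K$ is covered by $\ol W$ and $\ol{W'}$ and meets both, so
it contains a point $m\in\ol W\cap\ol{W'}$. This point is in neither $W$
nor $W'$. Hence $f(m)=c$, and so $m\notin Z$. But every neighborhood of
$m$ meets both $W$ and $W'$, which contradicts A.
\end{proof}

\section{The nearest point map}

From here on we take the inner product to be integer valued on $\ell$. For
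instance, embed $G$ in a unitary group and set
$\langle\xi,\eta\rangle=-\operatorname{tr}(\xi\eta)/4\pi^2$. Then the
linear part of the orthogonal projection onto a rational affine subspace
of $\ft$ has a rational matrix in a basis of $\ell$.

\begin{theorem}\label{nearest}
Let $Q\subset\ft_+$ be a rational polytope with non-empty interior
$Q^\circ$ in $\ft$. There is a map $p:Q\to\ft$ such that
\begin{enumerate}
\item $|p(\lambda)-\lambda|=\dist(\lambda,\Phi(M))$ for all $\lambda\in Q$,
\item $Q$ is a finite union of rational polytopes $P$, on each of which
$p$ is the orthogonal projection onto a rational affine subspace $E_P$,
and
\item $|p(\lambda)-p(\lambda')|\le|\lambda-\lambda'|$ for all
$\lambda,\lambda'\in Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda\in Q^\circ$, and let $m$ be a point where $f_\lambda$ attains
its minimum. By the first part of Lemma~\ref{dichotomy}, $\Phi(m)$ lies in
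$\ft$, hence in $E_m$, and $\Phi(m)-\lambda$ is normal to $E_m$. In other
words, $\Phi(m)$ is the orthogonal projection of $\lambda$ onto $E_m$.

Since $Q$ is bounded and $\Phi$ is proper, the minimum points for all
$\lambda\in Q^\circ$ lie in one compact set. By Lemma~\ref{finite} they
give rise to only finitely many distinct projections $\pi_1,\dots,\pi_k$.
So the set of points of $\Phi(M)$ nearest to $\lambda$ is contained in
$\{\pi_1(\lambda),\dots,\pi_k(\lambda)\}$. This set is also the image of
the minimum set of $f_\lambda$, which is connected by
Theorem~\ref{balls}. It is therefore a single point, which we call
$p(\lambda)$.

The map $p$ is continuous on $Q^\circ$. Indeed, if $\lambda_n\to\lambda$,
the sequence $p(\lambda_n)$ is bounded, and each of its limit points is a
point of the closed set $\Phi(M)$ nearest to $\lambda$.

For $i\ne j$, the set where $\pi_i=\pi_j$ is empty or lies in a rational
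hyperplane. These finitely many hyperplanes cut $Q$ into rational
polytopes $P$ with non-empty interior. The interior of each $P$ is
connected, and is the disjoint union of its relatively closed subsets
$\{p=\pi_i\}$. So $p$ agrees with a single $\pi_i$ there, and by
continuity on all of $P\cap Q^\circ$.

Any segment in $Q^\circ$ can be divided into finitely many segments, each
lying in one $P$. Orthogonal projections do not increase distances, so
property 3 holds on $Q^\circ$. Hence $p$ extends continuously to $Q$, and
all three properties pass to the extension.
\end{proof}

\section{Proof of the convexity theorem}

We can now read off the moment set from the map $p$.

\begin{proof}[Proof of Theorem~\ref{main}]
The fibers of $\Phi$ are connected by Theorem~\ref{balls}, applied to
balls of radius zero.

Let $Q$ and $p$ be as in Theorem~\ref{nearest}. Since $\Phi(M)$ is closed,
properties 1 and 2 give
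$$
\Delta\cap Q=\{\lambda\in Q\mid p(\lambda)=\lambda\}
=\bigcup_P\,(P\cap E_P),
$$
a finite union of rational polytopes. Let $x,y\in\Delta\cap Q$, and let
$z$ lie on the segment between them. By property 3,
$$|p(z)-x|\le|z-x|\qquad\text{and}\qquad|p(z)-y|\le|z-y| .$$
These inequalities place $p(z)$ in two closed balls whose only common
point is $z$. So $p(z)=z$, and $\Delta\cap Q$ is convex. By
Lemma~\ref{union} below it is a rational polytope.

Finally, let $v_1,\dots,v_d$ be a basis of $\ell$. For $r>0$ put
$$C_r=\{x\in\ft\mid|\langle x,v_i\rangle|\le r\text{ for all }i\}.$$
Taking $Q=\ft_+\cap C_r$, we see that $\Delta\cap C_r$ is a rational
polytope for every $r$. The interiors of the $C_r$ increase to $\ft$, so
$\Delta$ is convex, rational and locally polyhedral. If $M$ is compact,
then $\Delta=\Delta\cap C_r$ for large $r$.
\end{proof}

The last ingredient is an elementary property of polytopes.

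\begin{lemma}\label{union}
A convex set $D$ which is a finite union of rational polytopes $D_i$ is a
rational polytope.
\end{lemma}

\begin{proof}
The set $D$ is the convex hull of the vertices of the $D_i$, so it is a
polytope. Let $F$ be a non-empty face of $D$, possibly $D$ itself. Each
$F\cap D_i$ is a face of $D_i$, and one of these finitely many sets has
the same dimension as $F$. Hence the affine hull of $F$ is rational. Now
$D$ is cut out of its own affine hull by one half-space for each facet. As
the boundary of that half-space we may take any rational hyperplane which
contains the facet but not $D$.
\end{proof}

\end{document}
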